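\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sL}{\mathscr L}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{Discrete-time field Ruijsenaars--Schneider system and Lagrangian 2-form structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoo-Kong and Nijhoff showed that the rational discrete-time Ruijsenaars--Schneider (RS) system has a Lagrangian 1-form which is closed on solutions. We show that this 1-form is the one-site reduction of a closed Lagrangian 2-form for the field analogue of the RS model. The 2-form exists for any number of particles, with rational, trigonometric or elliptic interaction. Its multiform Euler--Lagrange equations are equivalent to the bilinear lattice KP equation together with a linear law for the centre of mass. Closure is proved on every solution without collisions: exactly for real fields, and up to an explicit branch ambiguity for complex ones. A continuum limit gives closed 2-forms for the Ruijsenaars chain and the field Calogero--Moser system in all the KP times.
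\end{abstract}

\section{Introduction}

The Ruijsenaars--Schneider (RS) system \cite{RS} is the relativistic deformation of the Calogero--Moser (CM) system. Its integrable time discretisation, together with a Lagrangian, is due to Nijhoff, Ragnisco and Kuznetsov \cite{NRK}. The discrete flows come in a commuting family, and such families are described variationally by the Lagrangian multiforms of Lobb and Nijhoff \cite{LN}. The Lagrangians are then the components of a form on the space of all times. One asks that the action be stationary on every curve or surface in that space, and that the form be closed on solutions.

After the treatment of the CM system in \cite{YLN}, Yoo-Kong and Nijhoff \cite{YN} obtained such a 1-form for the rational RS system. They proved closure for two discrete flows, with one step resting on an explicit matrix solution, and for the first two continuous flows. They also anticipated trigonometric and elliptic versions. Suris \cite{Suris} then identified closure of 1-forms with involutivity in continuous time and with spectrality in discrete time. More recently Kongkoom, Nijhoff and Yoo-Kong \cite{KNY} derived the elliptic RS potential from a continuous two-time 1-form.

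The RS system is itself a reduction of a field theory. Zabrodin and Zotov \cite{ZZ} introduced the elliptic Ruijsenaars chain, which has $N$ particles at each site, and its fully discrete version. These models govern the zeros of elliptic families of $\tau$-functions, as does the field CM system of Akhmetshin, Krichever and Volvovski \cite{AKV}. Hamiltonian, zero-curvature and $r$-matrix structures are known \cite{AKV,ZZ,MZ}, but to our knowledge no Lagrangian multiform has been given for these field models.

In the present paper we construct one, for all $N$ and for all three types of interaction. Its variational equations are equivalent to the bilinear lattice KP equation with a linear condition on the centre of mass (Theorem \ref{thm:EL}). It is closed on all solutions without collisions (Theorem \ref{thm:closure}). Both statements survive the continuum limit to all orders (Theorem \ref{thm:cont}). The discrete closure theorem of \cite{YN} is the rational case with spatial period one, and no explicit solution is needed to prove it.

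Several ingredients have precedents. The passage from Hirota's equation to equations for zeros is that of \cite{KLWZ,ZZ}. Boll, Petrera and Suris \cite{BPS1,BPS2} developed the corner equations of scalar three-point 2-forms, and used them to obtain 1-forms of relativistic Toda type. The twelve-term identity behind our discrete closure relation has the form of the classical star--star relation, which Bazhanov and Sergeev \cite{BS} obtained from a saddle-point expansion. Kels \cite{Kels} related such identities to closure for five-point equations. We need the identity on every solution and with control of the branches, whose importance was stressed in \cite{RV}. We therefore prove it directly, by a deformation modelled on the proof of Bloch's relation for the elliptic dilogarithm \cite{Bloch}. Our continuum limit follows Vermeeren's method \cite{Ver}. The 3-form for lattice KP in \cite{LNQ} is a different object, in which the values of $\tau$ are varied.

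The paper is organised as follows. Section 2 introduces the field RS system and its commuting flows. Section 3 contains the 2-form, its corner equations and the closure relation. Section 4 treats the semi-continuous and full continuum limits. In Section 5 we reduce to 1-forms and recover the RS system, and Section 6 is a discussion.

\section{The discrete-time field RS system and commuting flows}

In this section we fix the notation and recall the equations of motion.

\subsection{The planar system}

Let $\sigma(z)$ be $z$, or $\sin(\mu z)/\mu$ with $\mu\in\C^*$, or the Weierstrass $\sigma$-function. Let $\Lambda$ be the group of its zeros and put $\zeta=\sigma'/\sigma$. For $\omega\in\Lambda$ the difference $\zeta(z+\omega)-\zeta(z)$ is a constant.

A \emph{$\sigma$-polynomial of order $M$} is a product $\rho\prod_{r=1}^M\sigma(z-c_r)$ with $\rho\neq0$, given together with the numbers $c_r\in\C$. We call $\rho$ its leading factor and $s=\sum c_r$ its \emph{centre}. Let $V_M(s)$ be the linear span of the $\sigma$-polynomials of order $M$ and centre $s$. The following facts are classical.

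\begin{lemma}\label{lem:V}
The space $V_M(s)$ has dimension $M$. Its non-zero elements are $\sigma$-polynomials of order $M$ and centre $s$, with one exception. In the non-elliptic cases the leading factor extends to a linear functional, and the non-zero elements of its kernel have fewer than $M$ zeros modulo $\Lambda$. The quotient of two $\sigma$-polynomials of order $M$ and centre $s$ is $\Lambda$-periodic. In the non-elliptic cases it tends to the quotient of the leading factors as $z\to\infty$ in $\C/\Lambda$.
\end{lemma}

\begin{proof}
In the elliptic case the multipliers of a $\sigma$-polynomial depend only on $M$ and $s$, and the claims are the theorems of Abel and Riemann--Roch. In the rational case $V_M(s)$ consists of the polynomials $\rho(z^M-sz^{M-1})+O(z^{M-2})$. In the trigonometric case it consists of the Laurent polynomials in $e^{\ii\mu z}$ with exponents $M,M-2,\dots,-M$ whose extreme coefficients are $\rho(\pm2\ii\mu)^{-M}e^{\mp\ii\mu s}$. In these two cases the claims follow by factorisation.
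\end{proof}

In particular, an element of $V_M(s)$ is zero if it vanishes at more than $M$ distinct points of $\C/\Lambda$, or at $M$ distinct points whose sum differs from $s$ modulo $\Lambda$.

The field consists of $N$ positions $x_1,\dots,x_N$ and one further variable $\varphi$ at each lattice site. We collect them in
\begin{equation}
\tau(z)=e^{\varphi}\prod_{a=1}^N\sigma(z-x_a),\qquad X=\sum_{a=1}^Nx_a .
\end{equation}
Subscripts $i$ and $\bar\imath$ on $\tau$, $X$ and $\varphi$ denote forward and backward shifts in direction $i$. We write $T_i$ for the forward shift and $\Delta_i=T_i-1$. The discrete-time field RS system on $\Z^2$ is
\begin{subequations}\label{planar}
\begin{align}
\bigl(\tau_1\tau_{\bar12}\tau_{\bar2}+\tau_{\bar1}\tau_{1\bar2}\tau_2\bigr)(x_a)&=0,\qquad a=1,\dots,N,\label{planar-a}\\
X_1+X_{\bar12}+X_{\bar2}&=X_{\bar1}+X_{1\bar2}+X_2 .\label{planar-b}
\end{align}
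\end{subequations}
Up to notation, \eqref{planar-a} is the fully discrete model of \cite{ZZ}. Equation \eqref{planar-b} holds for the elliptic families considered there, because their centre of mass is an affine function of the site. If $\tau_1(z)=\tau(z+\lambda)$, then $\varphi$ drops out, \eqref{planar-b} is trivial, and \eqref{planar-a} is the discrete-time RS system of \cite{NRK}.

\subsection{Commuting discrete flows}

Now take the lattice $\Z^d$, $d\ge3$, and distinct parameters $\eps_0=0,\eps_1,\dots,\eps_d$. Given any three directions, call them $1,2,3$ and let $(i,j,k)$ run over their cyclic permutations. Put
\begin{equation}
A_i=\kappa_i\,\tau_i\tau_{jk},\qquad \kappa_i=\eps_i(\eps_j-\eps_k),\qquad s_i=X_i+X_{jk}.
\end{equation}
The extended system on this cube is
\begin{equation}\label{HM}
A_1(z)+A_2(z)+A_3(z)=0\quad\text{for all }z,\qquad s_1=s_2=s_3 .
\end{equation}
The first equation is the bilinear lattice KP equation of Hirota and Miwa \cite{Hirota,Miwa}, with $z$ as a parameter. A field is \emph{generic} on the cube if the $6N$ zeros of $A_1,A_2,A_3$ are distinct modulo $\Lambda$.

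The next statement is the zero-curvature property of \eqref{planar}, cf.\ \cite{KLWZ,ZZ}. It shows that the additional direction puts no further restriction on the planar dynamics.

\begin{prop}\label{prop:ext}
A generic solution of \eqref{HM} satisfies \eqref{planar} on every coordinate plane. Conversely, let $\tau$ solve \eqref{planar} on $\Z^2$. Assume that the zeros at each site are distinct modulo $\Lambda$, from each other and from those at the six neighbouring sites in \eqref{planar}. Then there is a function $X_3$ on $\Z^2$ for which \eqref{HM} has an $N$-dimensional space of solutions $\tau_3\in V_N(X_3)$.
\end{prop}

The proof is given in Appendix A.

\section{The Lagrangian 2-form and the closure relation}

We first define the Lagrangians, then find their corner equations, and finally prove closure. Put
\begin{equation}
H(u)=\int_0^u v\,\zeta(v)\,dv,\qquad F(u)=u\log\sigma(u)-H(u),
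\end{equation}
so that $F'=\log\sigma$. The integrand is even, is regular at $0$, and has residue $\omega$ at $\omega\in\Lambda$. Hence $H$ is an odd function with values in $\C/2\pi\ii\Lambda$. A change of branch adds $2\pi\ii(mu+\omega)$ to $F$, with $m\in\Z$ and $\omega\in\Lambda$.

Let $f$ and $g$ be $\sigma$-polynomials of order $N$, with zeros $x_a$ and $y_a$, centres $X$ and $Y$, and leading factors $e^\varphi$ and $e^\psi$. For $i\ne j$ in $\{0,\dots,d\}$ define
\begin{align}\label{K}
K_{ij}(f,g)={}&\sum_{a>b}\bigl[F(x_a-y_b)-F(y_a-x_b)\bigr]\notag\\
&+\sum_a\Bigl[(x_a-y_a)\log\frac{\sigma(x_a-y_a)}{\eps_i-\eps_j}-H(x_a-y_a)\Bigr]+\psi X-\varphi Y .
\end{align}
The branches are fixed once for each pair of sites, in such a way that $K_{ji}(g,f)=-K_{ij}(f,g)$. Differentiation gives
\begin{equation}\label{dK}
\exp\frac{\partial K_{ij}}{\partial x_a}=(-1)^{N-a}\frac{g(x_a)}{\eps_i-\eps_j},\qquad
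\frac{\partial K_{ij}}{\partial\varphi}=-Y .
\end{equation}

\noindent\textbf{Definition.} \emph{The Lagrangian 2-form of the field RS system has the components}
\begin{equation}\label{L}
L_{ij}=K_{0i}(\tau,\tau_i)+K_{ij}(\tau_i,\tau_j)+K_{j0}(\tau_j,\tau)=-L_{ji}.
\end{equation}

A common translation of all positions by $c$ adds $Nc(\psi-\varphi)$ to \eqref{K}, so it leaves $L_{ij}$ unchanged. The terms of the planar action $\sum_{\Z^2}L_{12}$ which contain a given site are
\[
K_{01}(\tau,\tau_1)+K_{12}(\tau,\tau_{\bar12})+K_{20}(\tau,\tau_{\bar2})
-K_{10}(\tau,\tau_{\bar1})-K_{21}(\tau,\tau_{1\bar2})-K_{02}(\tau,\tau_2).
\]
By \eqref{dK}, the Euler--Lagrange (EL) equations of this action are \eqref{planar}. Here and below the equations for the positions are exponentiated, which makes them independent of the branches.

The action on the boundary of a cube is $S=\Delta_1L_{23}+\Delta_2L_{31}+\Delta_3L_{12}$. The terms containing $\tau$ cancel and $\tau_{123}$ does not occur, so
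\begin{equation}\label{S}
S=\sum_{(i,j,k)}\bigl[K_{0j}(\tau_i,\tau_{ij})+K_{jk}(\tau_{ij},\tau_{ik})+K_{k0}(\tau_{ik},\tau_i)+K_{kj}(\tau_k,\tau_j)\bigr].
\end{equation}
In these twelve terms each factor of $A_m$ occurs exactly once as first argument against each factor of $A_{m-1}$, with $m$ taken modulo 3. Stationarity of the action on all discrete surfaces is expressed by stationarity of $S$ on all cubes \cite{BPS1}. The \emph{corner equations} are therefore
\[
\exp(\partial S/\partial x_a)=1,\qquad \partial S/\partial\varphi=0
\]
at each of the six vertices occurring in \eqref{S}.

\begin{theorem}\label{thm:EL}
For a field which is generic on a cube, the corner equations are equivalent to \eqref{HM}. If $X_{23}-X_2\notin\Lambda$, the corner equations at the two vertices $\tau_1,\tau_2$ imply those at the other four.
\end{theorem}

\begin{proof}
The terms of \eqref{S} containing $\tau_i$, and those containing $\tau_{jk}$, are respectively
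\begin{gather*}
K_{0j}(\tau_i,\tau_{ij})+K_{ik}(\tau_i,\tau_k)-K_{0k}(\tau_i,\tau_{ik})-K_{ij}(\tau_i,\tau_j),\\
K_{ki}(\tau_{jk},\tau_{ij})+K_{j0}(\tau_{jk},\tau_k)-K_{ji}(\tau_{jk},\tau_{ik})-K_{k0}(\tau_{jk},\tau_j).
\end{gather*}
Apply \eqref{dK}. The signs $(-1)^{N-a}$ cancel, and in both lines the parameters combine to $-\kappa_k/\kappa_j$. Thus for each of the $2N$ zeros $z$ of $A_i$,
\begin{equation}\label{dS}
\exp\frac{\partial S}{\partial z}=-\frac{A_k(z)}{A_j(z)},\qquad
\frac{\partial S}{\partial\varphi_i}=\frac{\partial S}{\partial\varphi_{jk}}=s_j-s_k .
\end{equation}
The corner equations therefore say that the $s_i$ have a common value $s$, and that $P=A_1+A_2+A_3$ vanishes at all $6N$ zeros. Since then $P\in V_{2N}(s)$, this is equivalent to \eqref{HM} by Lemma \ref{lem:V}.

The equations at $\tau_1$ and $\tau_2$ already give $s_1=s_2=s_3$. They also give $2N$ zeros of $P$, with sum $X_1+X_2$. If this sum differs from $s=X_1+X_{23}$ modulo $\Lambda$, then $P=0$.
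\end{proof}

By the \emph{real case} we mean the following. The function $\sigma$ is $z$, or $\sin(\mu z)/\mu$ with $\mu^2\in\R$, or the Weierstrass function of a lattice generated by a real and an imaginary period. The $\eps_i$, the positions and the factors $e^\varphi$ are real. The function $H$ is continued along the real axis, with small detours round the poles. The Lagrangian is then the single-valued function $\re L_{ij}$, which is built from
\begin{equation}
F_{\R}(u)=\re F(u)=\int_0^u\ln|\sigma(v)|\,dv .
\end{equation}

\begin{theorem}\label{thm:closure}
Let a field be generic on a cube and satisfy the corner equations there.
\begin{itemize}
\item[(i)] For every choice of branches,
\begin{equation}\label{closure}
S\equiv\sum_z z\,\frac{\partial S}{\partial z}\pmod{2\pi\ii\Lambda},
\end{equation}
where the sum is over the $6N$ zeros and each $\partial S/\partial z$ lies in $2\pi\ii\Z$. The branches on the cube can be chosen so that $S$ and all its first derivatives vanish.
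\item[(ii)] In the real case the closure relation holds exactly:
\[
\Delta_1\re L_{23}+\Delta_2\re L_{31}+\Delta_3\re L_{12}=0 .
\]
\end{itemize}
\end{theorem}

The proof rests on a lemma. For two lists of points write $H(a,b)=\sum_{r,r'}H(a_r-b_{r'})$.

\begin{lemma}\label{lem:W}
Let $A,B,C$ be $\sigma$-polynomials of order $M$ and centre $s$ with $A+B+C=0$. Suppose that their $3M$ zeros $a_r,b_r,c_r$ are distinct modulo $\Lambda$. Then
\[
W:=H(a,b)+H(b,c)+H(c,a)\in2\pi\ii\Lambda .
\]
In the real case, with real zeros and leading factors, $\re W=0$.
\end{lemma}

\begin{proof}
Put $h=-A/B$ and $P_\nu=A+\nu B$. By Lemma \ref{lem:V}, $P_\nu$ is a $\sigma$-polynomial of order $M$ and centre $s$, except in the non-elliptic cases at the one value $\nu_*=h(\infty)\notin\{0,1,\infty\}$.

Take a smooth simple path from $\nu=0$ to $\nu=1$ avoiding $\nu_*$. Follow the zeros $c_r(\nu)$ of $P_\nu$ continuously in $\C$, starting from $c_r(0)=a_r$. Their sum is continuous and lies in $s+\Lambda$, so it equals $s$. Hence $P_\nu=\rho(\nu)\prod_r\sigma(z-c_r(\nu))$.

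Let $W(\nu)$ be $W$ with $c$ replaced by $c(\nu)$. For $\nu\ne0$ the function $P_\nu$ has no zero in common with $A$ or $B$. As $H$ is regular at $0$, it follows that $W(\nu)$ is continuous on the whole path. As $H$ is odd, $W(0)\equiv0$. Outside the finitely many critical values of $h$,
\begin{equation}\label{Wdot}
\dot W=\sum_{r,m}\dot c_r\bigl[(c_r-a_m)\zeta(c_r-a_m)-(c_r-b_m)\zeta(c_r-b_m)\bigr],
\end{equation}
where the dot is $d/d\nu$. Logarithmic differentiation of $h(c_r)=\nu$, of $P_\nu(a_m)=\nu B(a_m)$ and of $P_\nu(b_m)=A(b_m)$ gives
\begin{gather*}
\dot c_r\sum_m\bigl[\zeta(c_r-a_m)-\zeta(c_r-b_m)\bigr]=\frac1\nu,\\
\sum_r\dot c_r\,\zeta(c_r-a_m)=\frac1\nu-\frac{\dot\rho}\rho,\qquad
\sum_r\dot c_r\,\zeta(c_r-b_m)=-\frac{\dot\rho}\rho .
\end{gather*}
All three centres equal $s$, so \eqref{Wdot} becomes
\[
\dot W=\frac s\nu-s\Bigl(\frac1\nu-\frac{\dot\rho}\rho\Bigr)-s\,\frac{\dot\rho}\rho=0 .
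\]
Therefore $W(1)\equiv0$.

After relabelling, $c_r(1)=c_r+\omega_r$ with $\omega_r\in\Lambda$ and $\sum\omega_r=0$. To remove these shifts, put $\Phi(z)=\sum_m[H(z-a_m)-H(z-b_m)]$, so that $W\equiv H(a,b)+\sum_r\Phi(c_r)$. Since $\sum a_m=\sum b_m$, we have $\Phi'(z+\omega)-\Phi'(z)=\omega h'(z)/h(z)$. Hence
\[
\Phi(z+\omega)-\Phi(z)\equiv\omega\log h(z)+\chi(\omega)\pmod{2\pi\ii\Lambda}
\]
with $\chi(\omega)$ independent of $z$. The map $\chi$ is additive because $h$ is periodic. Since $h(c_r)=1$, we get $W(1)-W\equiv\chi(\sum\omega_r)\equiv0$. This proves the first claim.

In the real case there is nothing more to prove if $\Lambda\subset\R$. Otherwise $\Lambda=\Lambda_0\oplus\ii\ell\Z$, with $\Lambda_0=\Lambda\cap\R$ and $\ell>0$. On the line $\im z=\ell/2$ we have $\bar z\equiv z$ modulo $\Lambda$, so $h$ is real there. It omits $0,1,\infty$ on that line, because the zeros of $A,B,C$ are real. Its values on the line, and in the hyperbolic case their limit $\nu_*$, thus lie in one of the three components of $\R\setminus\{0,1\}$.

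A cyclic permutation of $A,B,C$ preserves $W$ and replaces $h$ by $1/(1-h)$, which permutes these components cyclically. So we may assume that the component is not $(0,1)$, and take the segment $[0,1]$ as our path. Then the $c_r(\nu)$ stay in the strip $|\im z|<\ell/2$, and $\omega_r\in\Lambda_0$. In this strip $H$ is well defined modulo $2\pi\ii\Lambda_0$. The argument above, carried out in the strip, gives $W\in2\pi\ii\Lambda_0\subset\ii\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
We have $F(u)-uF'(u)=-H(u)$, and the dependence of \eqref{K} on $\varphi$, $\psi$ and the parameters is through terms linear in the positions. Hence
\[
K_{ij}-\sum_a\Bigl(x_a\frac{\partial K_{ij}}{\partial x_a}+y_a\frac{\partial K_{ij}}{\partial y_a}\Bigr)\equiv-H(x,y).
\]
Summing over the twelve terms of \eqref{S} gives $S-\sum z\,\partial S/\partial z\equiv-W$, where $W$ is formed from $(A,B,C)=(A_3,A_2,A_1)$. Theorem \ref{thm:EL} and Lemma \ref{lem:W} now give \eqref{closure}. In the real case these congruences hold modulo $2\pi\ii(\Lambda\cap\R)$ and $\sum z\,\partial S/\partial z$ is imaginary. Thus $\re S=-\re W=0$, which is (ii).

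Finally, write $\partial S/\partial z=2\pi\ii m_z$. Translation invariance gives $\sum m_z=0$. If $z,z'$ are zeros of different $A_i$, a change of the logarithm in the term which couples them changes $(m_z,m_{z'})$ by $\pm(1,-1)$. These pairs form a connected graph on the $6N$ zeros, so all $m_z$ can be made zero. Then $S\in2\pi\ii\Lambda$, and a change of branch in a single $H$ makes $S=0$.
\end{proof}

\noindent\textbf{Remark 1:} The last step shows that the modulus in \eqref{closure} cannot be reduced, since a change of branch in $H$ alters $S$ without altering any derivative.

\medskip
\noindent\textbf{Remark 2:} By (ii), the real action on a discrete surface is unchanged when the surface is moved across a cube. The variable $\varphi$ enters as a Lagrange multiplier. It enforces the equality of the centres, on which Lemma \ref{lem:W} depends.

\section{The semi-continuous and full continuum limits}

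We now replace lattice directions by Miwa shifts \cite{Miwa} in times $t_1,t_2,\dots$. The field depends on these times and on one lattice variable $n$, whose parameter is $\eps\neq0$. Shifts in $n$ are written $\tau^\pm$. We put $\partial_k=\partial/\partial t_k$, and a prime on a field denotes $\partial_1$. In this section a field is \emph{generic} if $x_a'\ne0$ and the $2N$ points $x_a,x_a^+$ are distinct modulo $\Lambda$. We work locally in the times, with fixed branches.

\subsection{The limit on the Lagrangians}

To a formal variable $\alpha$ we attach a direction with parameter $\eps_\alpha=\alpha$ and shift $T_\alpha$, together with an invertible Euler--Maclaurin operator $B_\alpha$ as in \cite{Ver}:
\begin{equation}
T_\alpha=e^{D_\alpha},\qquad D_\alpha=\sum_{k\ge1}\frac{\alpha^k}k\,\partial_k,\qquad B_\alpha=\frac{D_\alpha}{e^{D_\alpha}-1}.
\end{equation}
Since $T_\alpha x_a-T_\beta x_a=(\alpha-\beta)(x_a'+\cdots)$, the logarithm in the second line of \eqref{K} is a power series beginning with $\log x_a'$. In that line we take the branch with $H(0)=0$. Then $L_{n\alpha}$ and $L_{\alpha\beta}$, given by \eqref{L}, are power series in the formal variables. By the antisymmetry of $K$, they vanish when one of these variables is zero. We may therefore define
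\begin{equation}\label{Lcont}
\sum_{k\ge1}\frac{\alpha^k}k\,\sL_{nk}=B_\alpha L_{n\alpha},\qquad
\sum_{k,l\ge1}\frac{\alpha^k\beta^l}{kl}\,\sL_{kl}=B_\alpha B_\beta L_{\alpha\beta}.
\end{equation}
Each component is a finite expression in the fields and their derivatives. The first one is
\begin{equation}\label{Ln1}
\sL_{n1}=\sum_ax_a'\Bigl[\log\frac{-\eps\,x_a'\,\partial_z\tau(x_a)}{\tau^+(x_a)}-1\Bigr]+\Bigl(\varphi'+\frac1\eps\Bigr)(X^+-X).
\end{equation}
Its EL equations for the positions are those of the Ruijsenaars chain \cite{ZZ}:
\[
\frac{x_a''}{x_a'}=2\sum_{b\ne a}x_b'\,\zeta(x_a-x_b)-\sum_{\pm}\sum_b(x_b^\pm)'\,\zeta(x_a-x_b^\pm)+(\varphi^+-2\varphi+\varphi^-)' .
\]
In the rational and elliptic cases, with $\wp=-d\zeta/dz$ and $w_a=x_a''+\partial_2x_a$, the first fully continuous component is
\begin{align}
\sL_{12}={}&-\sum_a\frac{w_a^2}{4x_a'}+\sum_{a\ne b}x_b'\bigl[w_a\,\zeta(x_a-x_b)-(x_a')^2\wp(x_a-x_b)\bigr]\notag\\
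&+X'(\varphi''+\partial_2\varphi)-\varphi'(X''+\partial_2X).
\end{align}
For $x_a'=-1$ this is, up to total derivatives, the CM Lagrangian $\frac14\sum_a(\partial_2x_a)^2+\sum_{a\ne b}\wp(x_a-x_b)$.

\subsection{The limit on the equations of motion and the closure relation}

The exterior derivative of the 2-form \eqref{Lcont} has the coefficients
\begin{subequations}
\begin{align}
&\Delta_n\sL_{kl}-\partial_k\sL_{nl}+\partial_l\sL_{nk},\label{dLa}\\
&\partial_k\sL_{lm}+\partial_l\sL_{mk}+\partial_m\sL_{kl}.\label{dLb}
\end{align}
\end{subequations}
The multiform EL equations $\delta\,d\sL=0$ \cite{SurV,SleV} require these to be stationary at every point, under arbitrary variations of the field.

\begin{theorem}\label{thm:cont}
Let the field be generic. All the coefficients \eqref{dLa} are stationary if and only if \eqref{HM} holds, as an identity of power series, for the directions $(n,\alpha,\beta)$. All the coefficients \eqref{dLb} are stationary if and only if \eqref{HM} holds for the directions $(\alpha,\beta,\gamma)$. In either case the coefficients in question then vanish.
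\end{theorem}

\begin{proof}
Call the three directions $1,2,3$, and let $S$ be given by \eqref{S}. Since $D_\alpha=B_\alpha\Delta_\alpha$, the generating functions of \eqref{dLa} and \eqref{dLb} are $B_\alpha B_\beta S$ and $B_\alpha B_\beta B_\gamma S$. The operators $B$ are invertible and commute with variations. It is therefore enough to prove the statements for $S$.

\emph{Separation of the vertices.} Let $v$ run over the six vertices, and let $T_v$ be the corresponding shifts. A variation $w$ of one component of the field gives $\delta S=\sum_vE_v\,T_vw$. Here the power series $E_v$ is the partial derivative of \eqref{S} with respect to that component at $v$.

Take $w=e^{\xi(t_1-t_1^0)}$ at one site, and $w=0$ at all other sites. At $t=t^0$, stationarity gives $\sum E_ve^{\xi\alpha_v}=0$ for all $\xi$. The sum is over the vertices lying over that site, and $\alpha_v$ is the sum of the formal variables occurring in $T_v$. These $\alpha_v$ are distinct, and power series form an integral domain. By the Vandermonde determinant, $S$ is stationary if and only if all $E_v$ vanish.

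The $E_v$ obey \eqref{dS}. Those belonging to positions have no constant term. Indeed, when the formal variables vanish, the two factors of $A_k$ coincide with the two factors of $A_j$, and the four contributions cancel in pairs. So $E_v=0$ is equivalent to $\exp E_v=1$. Stationarity thus means that $s_1=s_2=s_3$ and that $P=A_1+A_2+A_3$ vanishes at the $6N$ zeros, which are now distinct power series. In particular, \eqref{HM} implies stationarity.

\emph{The bilinear equation.} Assume stationarity, and expand $R=P/(\tau_1\tau_{23})$ in the formal variables. The coefficients of $\log(\tau_i\tau_{jk}/\tau_1\tau_{23})$ are linear combinations of $1$, of $\zeta(z-x_a)$ and $\zeta(z-x_a^+)$, and of derivatives of these. The weights of the undifferentiated $\zeta$'s add up to zero, because $s_i=s_1$. Hence the coefficients of $R$ are $\Lambda$-periodic, and bounded at infinity in $\C/\Lambda$.

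Let $z_0$ be a possible pole, and work with power series in $z-z_0$ and the formal variables. Then $\tau_1\tau_{23}$ is a unit times one factor $z-z_1$, or times two such factors with $z_1\ne z_2$. As $P$ vanishes at these zeros, it is divisible by $\tau_1\tau_{23}$. So the coefficients of $R$ have no poles, and $R$ is independent of $z$ by Liouville's theorem. Evaluating $P=R\,\tau_1\tau_{23}$ at a zero of $\tau_2$ gives $R=0$, which proves \eqref{HM}.

\emph{Closure.} In \eqref{S}, the difference $\eps_j-\eps_k$ appears explicitly only in $K_{jk}(\tau_{ij},\tau_{ik})$ and $K_{kj}(\tau_k,\tau_j)$. The difference $\eps_i-\eps_0$ appears only in $K_{0i}(\tau_k,\tau_{ik})$ and $K_{i0}(\tau_{ij},\tau_j)$. In both pairs its logarithm has total coefficient $s_j-s_k$. On a solution all $E_v$ vanish, so the chain rule leaves
\[
\frac{dS}{d\alpha}=\sum_{(i,j,k)}(s_j-s_k)\,\frac{\partial\log\kappa_i}{\partial\alpha}=0 .
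\]
Since $S=0$ at $\alpha=0$, we conclude that $S=0$.
\end{proof}

For $(\alpha,\beta,\gamma)$, the system \eqref{HM} is Miwa's generating form of the KP hierarchy, together with the condition that $X$ be affine in the times. This is the setting of the field CM system \cite{AKV}. For $(n,\alpha,\beta)$ it is the corresponding form of the modified KP hierarchy, that is, of the positive Toda flows, which is the setting of \cite{ZZ}. Algebro-geometric solutions are described in those papers.

\section{The connection to the RS 1-form}

We return to the lattice $\Z^d$ in the real case, and impose
\begin{equation}
T_1^{\,m}\tau(z)=\tau(z+\lambda),\qquad m\ge1,\quad\lambda\in\R .
\end{equation}
By translation invariance, $\re L_{jk}$ has period $m$ in direction 1. Summing Theorem \ref{thm:closure}(ii) over a period shows that the 1-form with components $\sum_{r=0}^{m-1}T_1^{\,r}\re L_{j1}$, $j\ge2$, is closed on generic solutions of \eqref{HM}. This is a discrete-time Lagrangian 1-form for the chain with $m$ sites.

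Let $m=1$, and let $y_a$ be the zeros of $\tau_j$. The zeros of $\tau_1$ are $x_a-\lambda$. Substitution in \eqref{L} gives
\begin{equation}\label{red}
\re L_{j1}=\mathsf L_{p_j}(x,y)+\Delta_j\bigl(\tfrac12U(x)+N\lambda\re\varphi\bigr)+\text{const},\qquad p_j=\frac{\eps_j}{\eps_j-\eps_1},
\end{equation}
where $U(x)=\sum_{a\ne b}F_\R(x_a-x_b+\lambda)$ and
\begin{equation}
\mathsf L_p(x,y)=\sum_{a,b}\bigl[F_\R(x_a-y_b)-F_\R(x_a-y_b-\lambda)\bigr]-\tfrac12U(x)-\tfrac12U(y)-(X-Y)\ln|p| .
\end{equation}
For $\sigma(z)=z$ we have $F_\R(u)=u\ln|u|-u$, and $\mathsf L_p$ is the Lagrangian of \cite{YN} up to a constant.

\begin{cor}\label{cor:RS}
Let $\sigma$ be as in the real case, and let $p\neq q$ be non-zero real numbers. Let $x,\wt x,\wh x,\wh{\wt x}\in\R^N$, with the $6N$ points $x_a-\lambda$, $\wh{\wt x}_a$, $\wt x_a$, $\wh x_a$, $\wt x_a-\lambda$, $\wh x_a-\lambda$ distinct modulo $\Lambda$. Suppose that $X+\wh{\wt X}=\wt X+\wh X$ and that
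\begin{equation}\label{con}
\frac pq=\prod_b\frac{\sigma(z-\wh x_b)\,\sigma(z-\wt x_b+\lambda)}{\sigma(z-\wt x_b)\,\sigma(z-\wh x_b+\lambda)}
\qquad\text{at }z=x_a-\lambda\text{ and }z=\wh{\wt x}_a,\quad a=1,\dots,N .
\end{equation}
Then
\[
\mathsf L_p(\wh x,\wh{\wt x})-\mathsf L_p(x,\wt x)-\mathsf L_q(\wt x,\wh{\wt x})+\mathsf L_q(x,\wh x)=0 .
\]
\end{cor}

\begin{proof}
Only the ratio $p/q$ enters, so we may assume $p,q\ne1$ and choose the parameters with $p_2=p$, $p_3=q$. Let $\tau,\tau_2,\tau_3$ have leading factor 1 and zeros $x,\wt x,\wh x$. Let $\tau_1,\tau_{12},\tau_{13}$ be their translates under $z\mapsto z+\lambda$.

Then \eqref{con} says that the non-zero function $A_2+A_3$ vanishes at the $2N$ zeros of $\tau_1(z)\prod_a\sigma(z-\wh{\wt x}_a)$. The centres agree, so by Lemma \ref{lem:V} it is a non-zero real multiple of this product. A suitable leading factor for $\tau_{23}$ therefore gives \eqref{HM}. Now apply Theorem \ref{thm:closure}(ii). The term $\Delta_1\re L_{23}$ vanishes, and the last two terms of \eqref{red} cancel round the square.
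\end{proof}

In the rational case, \eqref{con} consists of the two constraint equations of \cite{YN}. By Lemma \ref{lem:V}, \eqref{con} alone implies $X+\wh{\wt X}-\wt X-\wh X\in\Lambda$. The condition on the centres is thus automatic in the rational case, and otherwise only restricts the representatives of the $\wh{\wt x}_a$ modulo $\Lambda$.

The same reduction applies in continuous time. If $\tau^+(z)=\tau(z+\lambda)$, with the same branches at all sites, then $\Delta_n\sL_{kl}=0$. On generic solutions of \eqref{HM} for $(n,\alpha,\beta)$, Theorem \ref{thm:cont} gives
\begin{equation}
\partial_k\sL_{nl}=\partial_l\sL_{nk}\qquad\text{for all }k,l\ge1 .
\end{equation}
Up to a total derivative and a constant, \eqref{Ln1} becomes
\[
\sum_ax_a'\log x_a'-\sum_{a\ne b}x_a'\log\frac{\sigma(x_a-x_b+\lambda)}{\sigma(x_a-x_b)} .
\]
In the rational case this is the first continuous Lagrangian of \cite{YN}.

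\section{Discussion}

We have shown that the single function \eqref{K} generates closed Lagrangian 2-forms for the discrete-time field RS system, the Ruijsenaars chain and the field CM system. In \cite{YN} the closure relation of the RS system and its link with lattice KP were separate observations, and the mechanism behind closure was left unexplained. Here the lattice KP equation is the variational system itself, and closure follows from its three-term form.

Our results concern fields without collisions. In the complex discrete case, the branches which make the action vanish are chosen cube by cube, and we have not addressed a simultaneous choice on the whole lattice. We have also not treated the negative Toda times, or particle numbers which vary from site to site as in \cite{KLWZ}. Finally, it would be interesting to find a quantum version of the 2-form whose one-site reduction gives the commuting $Q$-operators of Rains and Rosengren \cite{RR}.

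\appendix
\section{The construction of the additional flow}

We prove Proposition \ref{prop:ext}. Write $w=\tau_3$ and $Y=X_3$. Then \eqref{HM} reads
\begin{gather}
\kappa_1\tau_1w_2+\kappa_2\tau_2w_1+\kappa_3\tau_{12}w=0,\label{lin}\\
Y_1-Y=X_{12}-X_2,\qquad Y_2-Y=X_{12}-X_1 .\label{Y}
\end{gather}
The compatibility condition of \eqref{Y} is \eqref{planar-b}.

Evaluate \eqref{lin}, and its shifts in directions 1 and 2, at a zero of $\tau_{12}$. Denote the doubly shifted $w$ by $w_{12}$ in the first shifted equation and by $w_{21}$ in the second. This gives
\[
\kappa_1\tau_1w_2=-\kappa_2\tau_2w_1,\qquad
\kappa_1\tau_{11}w_{12}=-\kappa_3\tau_{112}w_1,\qquad
\kappa_2\tau_{22}w_{21}=-\kappa_3\tau_{122}w_2 .
\]
At such a zero, therefore,
\begin{equation}\label{comm}
w_{21}-w_{12}=\frac{\kappa_3w_1}{\kappa_1\tau_1\tau_{11}\tau_{22}}\bigl(\tau_{112}\tau_{22}\tau_1+\tau_2\tau_{11}\tau_{122}\bigr).
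\end{equation}
The bracket is the left side of \eqref{planar-a} at the site of $\tau_{12}$. For a generic solution of \eqref{HM} we have $w_{12}=w_{21}$, and $w_1\neq0$ at this zero. This proves the first claim.

Conversely, assume \eqref{planar}. Solve \eqref{Y}, choosing the constant of integration so that no value of $Y$ is congruent modulo $\Lambda$ to a value of $X$. By Lemma \ref{lem:V}, evaluation at the zeros of $\tau$ at any site is then an isomorphism $V_N(Y)\to\C^N$. Imposing \eqref{lin} at the zeros of $\tau_1$ and of $\tau_2$ thus defines linear isomorphisms $w\mapsto w_1$ and $w\mapsto w_2$.

With these definitions the left side of \eqref{lin} lies in $V_{2N}(X_1+Y_2)$ and vanishes at $2N$ points with sum $X_1+X_2$. Hence it is zero. By \eqref{comm} and \eqref{planar-a}, $w_{12}$ and $w_{21}$ agree at the zeros of $\tau_{12}$, so they are equal. The two maps therefore commute, and any $w\in V_N(Y)$ at one site extends uniquely to a solution on $\Z^2$. \qed

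\end{document}
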